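# The isomorphism problem for quantum Heisenberg manifolds and their Morita equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum Heisenberg manifolds $D^c_{\mu\nu}$ and $D^{c'}_{\mu'\nu'}$ are isomorphic if and only if $c=c'$ and the points $(2\mu,2\nu)$, $(2\mu',2\nu')$ of the torus lie in one $GL_2(\mathbb Z)$-orbit. We then classify all unital C\*-algebras that are Morita equivalent to a quantum Heisenberg manifold, and determine the action of the Picard group on $K_0$. Finally, we classify the simple higher-dimensional analogues. For Heisenberg manifolds of dimension at least five, these do not depend on the deformation parameter.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $L$ be a Hermitian line bundle over $\mathbb T^d$, and let $\theta\in\mathbb T^d$. The sections of $L$ form an equivalence bimodule over $C(\mathbb T^d)$, with the pointwise left structure and the right action $s\cdot f=s\,f(\,\cdot-\theta)$. Let $D(L,\theta)$ be the crossed product by this bimodule [AEE].

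Let $L_c\to\mathbb T^2$ be the bundle whose sections are the functions on $\mathbb R\times\mathbb T$ with $s(x+1,y)=e^{-2\pi icy}s(x,y)$, and put $D(c,\theta)=D(L_c,\theta)$. By [AEE, AE], Rieffel's quantum Heisenberg manifolds [R1] are
$$D^c_{\mu\nu}\cong D(c,\theta),\qquad c\ge1,\quad\theta=(2\mu,2\nu).$$
Put $G(\theta)=\mathbb Z+\theta_1\mathbb Z+\theta_2\mathbb Z\subset\mathbb R$. We call the rank of this group the *rank* of $\theta$. The algebra is simple exactly when the rank is 3.

### Previous results

* $K_0(D(c,\theta))\cong\mathbb Z^3\oplus\mathbb Z/c$, so $c$ is an invariant (Abadie [A1]).
* Parameters in one $GL_2(\mathbb Z)$-orbit give isomorphic algebras (Abadie–Exel [AE, Theorem 2.2]; see also [A2, 3.3]).
* Every tracial state has range $G(\theta)$ on $K_0$. Hence the orbit condition on $\theta$ is necessary in ranks 1 and 3 (Abadie [A2, 3.16 and 3.17]; see the introduction of [A3]).
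* $D(c,\theta)$ and $D(c',\theta')$ are Morita equivalent if and only if $c=c'$ and $G(\theta)=rG(\theta')$ for some $r>0$ (Abadie [A3]).
* Gabriel [G] computed the pairings of K-theory with cyclic cohomology.
* For minimal translations, $D(L,\theta)$ is classified by its Elliott invariant (Adamo et al. [AA]).

In rank 2, $G(\theta)$ does not determine the orbit, and the classification of simple algebras does not apply. To my knowledge this case has remained open.

### New results

Throughout, $c,c',n,n'$ are positive integers unless stated otherwise.

**Theorem A.** *$M_n(D(c,\theta))\cong M_{n'}(D(c',\theta'))$ if and only if $n=n'$, $c=c'$ and $\theta'\in GL_2(\mathbb Z)\theta$.*

For example, let $\vartheta$ be irrational. The algebras with parameters $(1/5,\vartheta)$ and $(2/5,\vartheta)$ and the same $c$ have the same trace range and are Morita equivalent. They are not isomorphic, because a matrix carrying one parameter to the other would have first row $(\pm1,0)$.

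Our main theorem extends this to entire Morita equivalence classes. For $t\in\mathbb Z$, let $p_{n,t}\in C(\mathbb T^2)\otimes\mathcal K$ be a projection with range $\mathbb C^{n-1}\oplus L_t$, and put
$$B(c,\theta,n,t)=p_{n,t}\,(D(c,\theta)\otimes\mathcal K)\,p_{n,t}.$$
Thus $B(c,\theta,n,0)\cong M_n(D(c,\theta))$.

**Theorem B.** *Every unital C\*-algebra Morita equivalent to a quantum Heisenberg manifold is isomorphic to some $B(c,\theta,n,t)$. Moreover, $B(c,\theta,n,t)\cong B(c',\theta',n',t')$ if and only if $c=c'$, $n=n'$, $\theta'\in GL_2(\mathbb Z)\theta$ and, with $m=\gcd(n,c)$,*

* *$t'\equiv\pm t\pmod m$, if $\theta$ has rank 1 or 2;*
* *$\gcd(t',m)=\gcd(t,m)$, if $\theta$ has rank 3.*

Call an isomorphism of $K_0$-groups *realizable* if it is induced by a Morita equivalence, or equivalently [BGR] by an isomorphism of stabilizations. Let $\Lambda(D)=K_0(D)/\text{torsion}$, and write $\bar\phi$ for the map that $\phi$ induces on $\Lambda$. Let $\tau$ be the homomorphism on $K_0$ or $\Lambda$ induced by any tracial state. Call $\phi$ *trace-scaling* if $\tau\phi=r\tau$ for some $r>0$. An automorphism $\phi$ of $K_0(D(c,\theta))$ acts on the torsion subgroup by a unit $\epsilon(\phi)\in(\mathbb Z/c)^\times$.

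**Theorem C.** *An automorphism $\phi$ of $K_0(D(c,\theta))$ is realizable if and only if it is trace-scaling and*

* *$\epsilon(\phi)=\det\bar\phi$, if $\theta$ has rank 1;*
* *$\epsilon(\phi)=\pm1$, if $\theta$ has rank 2.*

*In rank 3 every trace-scaling automorphism is realizable.*

For general $d$, let $P_L$ be the unit circle bundle of $L$, so that $D(L,0)\cong C(P_L)$. Identify $H^1(\mathbb T^d;\mathbb Z)$ with $\mathbb Z^d$, and put
$$G(L,\theta)=\mathbb Z+\{k\cdot\theta:\ k\in\mathbb Z^d,\ k\cup c_1(L)=0\}\subset\mathbb R.$$
Call $\theta$ *minimal* if $1,\theta_1,\dots,\theta_d$ are rationally independent.

**Theorem D.** *Let $\theta\in\mathbb T^d$ and $\theta'\in\mathbb T^{d'}$ be minimal. Then $D(L,\theta)\cong D(L',\theta')$ if and only if $G(L,\theta)=G(L',\theta')$ and $K^i(P_L)\cong K^i(P_{L'})$ for $i=0,1$. If $c_1(L)^2\neq0$, the algebras $D(L,\theta)$ with $\theta$ minimal are all isomorphic, and have no projections other than $0$ and $1$.*

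The last assertion applies when $P_L$ is a Heisenberg manifold of dimension at least five, since then $c_1(L)$ is a symplectic class on a torus of dimension at least four.

## 2. Traces and the proof of Theorem A

We use two standard facts from [AEE, P].

First, suppose a C\*-algebra carries a circle action whose first spectral subspace is an equivalence bimodule over the fixed-point algebra. Then it is the crossed product by that bimodule, and the action is the gauge action.

Second, such a crossed product has a Pimsner–Voiculescu sequence, coming from its Toeplitz extension. The sequence is natural for gauge-equivariant homomorphisms, and reversing the gauge action changes the sign of its boundary map $\partial$. Since translations are homotopic to the identity, for $D=D(L,\theta)$ it gives
$$0\to K^i(\mathbb T^d)/(1-[L])\to K_i(D)\xrightarrow{\ \partial\ }\{y\in K^{1-i}(\mathbb T^d):[L]y=y\}\to0.\tag{1}$$

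We also use Exel's rotation number theorem [E] in the following form. Let $h$ be a homeomorphism of a compact connected space $P$, with invariant probability measure $\tilde m$, and let $\tilde\tau$ be the associated trace on $C(P)\rtimes_h\mathbb Z$. Suppose $a\in K_0(C(P)\rtimes_h\mathbb Z)$ and $\partial a=[u]$. Write $(\det u\circ h)/\det u=e^{2\pi i\eta}$ with $\eta\in C(P,\mathbb R)$. Then
$$\tilde\tau(a)\equiv\int\eta\,d\tilde m\pmod{\mathbb Z}.$$
We fix the overall sign of $\partial$ so that this holds. Modulo $\mathbb Z$, the integral depends only on the homotopy class of $\det u$.

**Lemma 2.1.** *All tracial states of $D(L,\theta)$ induce the same map $\tau$ on $K_0$. It satisfies*
$$\tau(a)\equiv\theta\cdot\det(\partial a)\pmod{\mathbb Z},\tag{2}$$
*where $\det:K^1(\mathbb T^d)\to H^1(\mathbb T^d)=\mathbb Z^d$. Its range is $G(L,\theta)$.*

For $d=2$, the first and last assertions are due to Abadie [A2], who also used an embedding into an ordinary crossed product. In that case, (2) should be compared with the even pairings in [G].

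*Proof.* Tracial states exist: compose Haar measure with the gauge expectation. Averaging a tracial state over the gauge action does not change its values on $K_0$. We may therefore assume that it is the gauge expectation followed by a $\theta$-invariant probability measure $m$.

Let $\pi:P=P_L\to\mathbb T^d$ be the projection. Since $L$ is isomorphic to its translates, $x\mapsto x+\theta$ lifts to a circle-equivariant homeomorphism $h$ of $P$. The lift $\tilde m$ of $m$ with Haar measure on the fibres is $h$-invariant. Let $W\in C(P)\rtimes_h\mathbb Z$ implement $f\mapsto f\circ h^{-1}$. For a section $s$, put $\tilde s(p)=\langle s(\pi p),p\rangle$. The formulas
$$f\mapsto f\circ\pi,\qquad s\mapsto\tilde sW$$
define a unital, gauge-equivariant, trace-preserving homomorphism $D(L,\theta)\to C(P)\rtimes_h\mathbb Z$.

Let $k=\det(\partial a)$. By naturality, the image of $a$ has boundary $\pi^*\partial a$, whose determinant is homotopic to $p\mapsto e^{2\pi ik\cdot\pi(p)}$. Exel's theorem gives (2). For fixed $a$, the values of the tracial states on $a$ form a convex subset of one coset of $\mathbb Z$, so they coincide.

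It remains to find the range. Put $\omega=c_1(L)$. If $[L]y=y$ with $y\in K^1$, the degree-three part of the Chern character gives $\omega\cup\det y=0$. Conversely, suppose $\omega\cup k=0$, and let $y=[e^{2\pi ik\cdot x}]$. Then $\operatorname{ch}([L]y-y)=(e^\omega-1)k=0$. The K-theory of the torus is torsion-free, so $[L]y=y$. Now apply (1), (2) and $\tau[1]=1$. ∎

From now until Section 6 we take $d=2$. Let $\beta=[L_1]-1$ be the Bott class, and let $b$ be its image in $K_0(D(c,\theta))$. We have $[L_c]=1+c\beta$, $\beta^2=0$ and $\beta K^1(\mathbb T^2)=0$. Identify $K^1(\mathbb T^2)$ with $\mathbb Z^2$ by $\det$. Then, for any integer $c$, (1) becomes
$$0\to\mathbb Z[1]\oplus(\mathbb Z/c)\,b\to K_0(D(c,\theta))\xrightarrow{\ \partial\ }\mathbb Z^2\to0.\tag{3}$$
For $c\ge1$ it follows that $b$ generates the torsion, that $[1]$ is a primitive element of $\Lambda\cong\mathbb Z^3$, and that
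$$(\tau,\partial):\Lambda\to\mathbb R\oplus\mathbb Z^2\quad\text{is injective.}\tag{4}$$
A Morita equivalence of unital algebras carries tracial states to positive multiples of tracial states. So realizable maps are trace-scaling.

The next lemma is the Abadie–Exel theorem, together with its effect on K-theory.

**Lemma 2.2.** *There is an isomorphism $D(-c,\theta)\to D(c,\theta)$ preserving $b$ and $\partial$. For $g\in GL_2(\mathbb Z)$ there is an isomorphism $\Phi_g:D(c,\theta)\to D(c,g\theta)$ with*
$$\Phi_{g*}b=(\det g)b,\qquad\partial\Phi_{g*}=g^{-T}\partial.$$

*Proof.* Pushing functions and sections forward along $g$ gives a gauge-equivariant isomorphism $D(c,\theta)\to D(c\det g,g\theta)$ that satisfies both formulas.

Passing to the dual bimodule gives an isomorphism $D(-c,\theta)\to D(c,-\theta)$. It is the identity on $C(\mathbb T^2)$ and reverses the gauge action, so it fixes $b$ and changes the sign of $\partial$. Following it by the push-forward along $-I$ proves the first assertion. When $\det g=-1$, compose the push-forward along $g$ with this isomorphism. ∎

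**Proposition 2.3.** *Let $\lambda:\Lambda(D(c,\theta))\to\Lambda(D(c,\theta'))$ be an isomorphism preserving $[1]$ and $\tau$. Then there is $g\in GL_2(\mathbb Z)$ such that $\theta'=g\theta$ and $\Phi_g$ induces $\lambda$.*

*Proof.* By (3), $\partial$ identifies $\Lambda/\mathbb Z[1]$ with $\mathbb Z^2$. Hence $\partial\lambda=g^{-T}\partial$ for some $g\in GL_2(\mathbb Z)$. By (2),
$$\theta\cdot k\equiv\theta'\cdot g^{-T}k\pmod{\mathbb Z}\qquad(k\in\mathbb Z^2).$$
Thus $\theta'=g\theta$. By (4) and Lemma 2.2, $\Phi_g$ induces $\lambda$. ∎

**Proof of Theorem A.** Sufficiency is Lemma 2.2. Conversely, an isomorphism forces $c=c'$ by (3). It induces a trace-scaling isomorphism $\lambda$ of the lattices $\Lambda$ with $\lambda(n[1])=n'[1]$. Both unit classes are primitive, so $n=n'$ and $\lambda[1]=[1]$. Hence $\lambda$ preserves $\tau$, and Proposition 2.3 applies. ∎

## 3. Morita equivalences from a flow on the three-torus

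**Proposition 3.1.** *Let $D=D(c,\theta)$, and let $v\in\Lambda(D)$ be primitive with $\tau(v)>0$. There are $\theta'$ and a realizable $\phi:K_0(D)\to K_0(D(c,\theta'))$ with $\bar\phi(v)=[1]$ and $\phi(b)=\pm b$.*

We realize the algebras as transversals to a single flow. This follows Connes' treatment of the Kronecker foliation, and the description of circle bundles through continuous-trace algebras by Raeburn and Rosenberg [RR].

*Proof.* **Step 1: mapping tori.** For an automorphism $\gamma$ of a C\*-algebra $\mathcal C$, let
$$M_\gamma=\{F\in C(\mathbb R,\mathcal C):F(s+1)=\gamma^{-1}(F(s))\},\qquad(\sigma_tF)(s)=F(s-t).$$
The ideal $C_0((0,1),\mathcal C)$ gives maps $j:K_i(\mathcal C)\to K_{1-i}(M_\gamma)$. By Green's theorem [Gr], $M_\gamma\rtimes_\sigma\mathbb R$ is Morita equivalent to $\mathcal C\rtimes_\gamma\mathbb Z$. Combined with Connes' Thom isomorphism [C], this gives an isomorphism
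$$\Psi:K_1(M_\gamma)\to K_0(M_\gamma\rtimes\mathbb R)\to K_0(\mathcal C\rtimes\mathbb Z),$$
natural in $(\mathcal C,\gamma)$. Let $i:\mathcal C\to\mathcal C\rtimes\mathbb Z$ be the inclusion. After a universal choice of sign,
$$\Psi j[p]=i_*[p]\qquad\text{for all projections }p\in\mathcal C.\tag{5}$$

We recall why. For $c_0(\mathbb Z)$ with the shift and $p=\delta_0$, both sides generate $K_0(\mathcal K)$. This fixes the sign. In general, give $\mathcal K(\mathbb C\oplus\ell^2\mathbb Z)\otimes\mathcal C$ the automorphism $\operatorname{Ad}(1\oplus\text{shift})\otimes\gamma$. This algebra contains $\mathcal C$ as an invariant full corner. It also receives the equivariant map from $c_0(\mathbb Z)$ given by $\delta_k\mapsto e_{kk}\otimes\gamma^k(p)$. The images of $p$ and $\delta_0$ are equivalent, so naturality gives (5).

**Step 2: corners.** Let $\mathcal C=C(\mathbb T^2,\mathcal K)$, and let $e\in\mathcal C$ be a constant rank-one projection. Suppose $\gamma$ covers translation by $\theta$, and let $W$ implement $\gamma$. The full corner $e(\mathcal C\rtimes\mathbb Z)e$ has fixed-point algebra $C(\mathbb T^2)$ and first spectral subspace $e\mathcal C\gamma(e)W$. Hence
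$$e(\mathcal C\rtimes_\gamma\mathbb Z)e\cong D(L,\theta),\qquad L=\operatorname{Hom}(\operatorname{ran}\gamma(e),\operatorname{ran}e).\tag{6}$$
Every $L$ occurs. Indeed, the Hilbert bundle $L^*\otimes\ell^2$ is trivial, so some $C(\mathbb T^2)$-linear automorphism of $\mathcal C$ takes $e$ to a projection with range $L^*$. We compose it with the translation.

Choose $\gamma$ so that (6) is $D$, and put $\mathcal A=M_\gamma$. Lift $\theta$ to $\mathbb R^2$, and put $\xi=(1,\theta_1,\theta_2)$. The map $(s,x)\mapsto(s,x+s\theta)$ identifies the spectrum of $\mathcal A$ with $\mathbb T^3$. Then $\mathcal A$ is the section algebra of a locally trivial $\mathcal K$-bundle over $\mathbb T^3$, and $\sigma_t$ covers translation by $t\xi$.

**Step 3: other transversals.** Call $u\in\mathbb Z^3$ *admissible* if it is primitive and $r=u\cdot\xi>0$. Then $T_u=\{y\in\mathbb T^3:u\cdot y=0\}$ is a two-torus. Since $H^3(T_u;\mathbb Z)=0$, the Dixmier–Douady theorem gives
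$$\mathcal C_u:=\mathcal A|_{T_u}\cong C(T_u,\mathcal K).$$
The automorphism $\sigma_{1/r}$ induces an automorphism $\gamma_u$ of $\mathcal C_u$, covering translation by $\xi/r\in T_u$.

For $a\in\mathcal A$ put $F_a(s)=\sigma_{-s/r}(a)|_{T_u}$. Then $a\mapsto F_a$ is an isomorphism $\mathcal A\to M_{\gamma_u}$. Indeed, $(s,x)\mapsto x+s\xi/r$ identifies the spectra, and the map is $C(\mathbb T^3)$-linear and bijective on each fibre. It carries $\sigma_t$ to translation by $rt$.

Let $D_u$ be the corner (6) of $\mathcal C_u\rtimes\mathbb Z$. Step 1 gives isomorphisms
$$\Psi_u:K_1(\mathcal A)\to K_0(D_u).$$
The Thom map is unchanged by a positive rescaling of time. So each $\Psi_u$ is the Thom map of $(\mathcal A,\sigma)$ followed by a realizable map. For $u_0=(1,0,0)$ we have $D_{u_0}=D$. Therefore
$$\phi_u=\Psi_u\Psi_{u_0}^{-1}:K_0(D)\to K_0(D_u)$$
is realizable. By (6), $D_u\cong D(c_u,\theta_u)$ for some $c_u\in\mathbb Z$ and $\theta_u\in\mathbb T^2$. By (3), $c_u=\pm c$, and by Lemma 2.2 we may take $c_u=c$.

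**Step 4: the class $b$.** By (5), $\Psi_u^{-1}(b)=j(\beta)$. The class $\beta$ comes from a generator of the K-theory of an open disc in $T_u$. Hence $j(\beta)$ is the image of a generator of $K_1(\mathcal A|_O)\cong\mathbb Z$, for an open ball $O\subset\mathbb T^3$. Up to sign, this image is unchanged when $O$ is replaced by a smaller ball. As $\mathbb T^3$ is connected, it is independent of $O$ up to sign. Thus $\phi_u(b)=\pm b$.

**Step 5: the unit.** Restrict $\mathcal A$ to the three coordinate circles, and trivialize the bundle over each. Taking winding numbers defines a homomorphism $w:K_1(\mathcal A)\to\mathbb Z^3$.

By (5), $\Psi_u^{-1}[1]$ is represented by the unitary $1+(e^{2\pi is}-1)e$, $0\le s\le1$, in the unitization of $M_{\gamma_u}$. At $y\in\mathbb T^3$ this differs from $1$ by an operator of rank at most one, and its determinant is $e^{2\pi iu\cdot y}$. Consequently
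$$w(\Psi_u^{-1}[1])=u.$$
Admissible vectors generate $\mathbb Z^3$, so $w$ is onto. Since $\Lambda(D)\cong\mathbb Z^3$, the map $w\Psi_{u_0}^{-1}$ identifies $\Lambda(D)$ with $\mathbb Z^3$. Under this identification $\bar\phi_u(u)=[1]$.

In particular $\tau(u)>0$ for all admissible $u$. Their rays are dense in the half-space $\{u:u\cdot\xi>0\}$, and $\tau(u_0)=1$. It follows that $\tau(u)=u\cdot\xi$ for all $u\in\mathbb Z^3$. So the given $v$ is admissible, and we take $\phi=\phi_v$. ∎

A *shear* is an automorphism of $K_0(D)$ of the form $a\mapsto a+f(\bar a)b$, where $f\in\operatorname{Hom}(\Lambda(D),\mathbb Z/c)$ and $\bar a$ is the class of $a$ in $\Lambda(D)$.

**Corollary 3.2.** *Let $D=D(c,\theta)$.*

1. *Every trace-scaling automorphism $\lambda$ of $\Lambda(D)$ equals $\bar\phi$ for a realizable $\phi$ with $\epsilon(\phi)=\pm1$.*
2. *Every shear is realizable.*
3. *(Abadie [A3].) In rank 1, $D$ is Morita equivalent to $D(c,0)$. In rank 2, it is Morita equivalent to some $D(c,(0,\vartheta))$ with $\vartheta$ irrational.*

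*Proof.* (1) Apply Proposition 3.1 to $v=\lambda^{-1}[1]$, obtaining $\phi_v$. Then $\lambda\bar\phi_v^{-1}$ preserves $[1]$ and $\tau$. By Proposition 2.3 it is induced by some $\Phi_g$. Take $\phi=\Phi_{g*}\phi_v$.

(2) In Step 2, let $p\in\mathcal C$ be a projection with range $L_1$. The bundle $\operatorname{Hom}(\operatorname{ran}\gamma(e),\operatorname{ran}\gamma(p))$ is a translate of $L_1$, so $\operatorname{Hom}(\operatorname{ran}\gamma(p),\operatorname{ran}p)\cong L_c$. As in (6), $p(\mathcal C\rtimes\mathbb Z)p\cong D$.

We thus have two gauge-equivariant embeddings $\iota_e,\iota_p$ of $D$ as a full corner of $\mathcal C\rtimes\mathbb Z$. On $K^*(\mathbb T^2)$ they differ by multiplication by $[L_1]$. By naturality of (3), the realizable map $\psi=\iota_{e*}^{-1}\iota_{p*}$ satisfies
$$\psi[1]=[1]+b,\qquad\psi b=b,\qquad\partial\psi=\partial.$$
Its trace-scaling factor is therefore 1. By (4), it is a shear with $f([1])=1$.

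Let $S\subset\operatorname{Hom}(\Lambda,\mathbb Z/c)$ be the subgroup of realizable shears. Apply the construction above to the algebras in Proposition 3.1, and conjugate back to $D$. For each primitive $v$ with $\tau(v)>0$, we obtain $f\in S$ with $f(v)=\pm1$.

Suppose $S$ is proper. Then there are a prime $\ell\mid c$ and $v\in\Lambda\setminus\ell\Lambda$ such that $f(v)\equiv0\pmod\ell$ for all $f\in S$. Dividing $v$ by an integer prime to $\ell$, we may assume it is primitive. If $\tau(v)=0$, extend $v$ to a basis and replace it by $v+\ell v'$, where $v'$ is a basis vector of nonzero trace. After a change of sign, $\tau(v)>0$. This contradicts the preceding paragraph.

(3) Choose $r>0$ belonging to a basis of $G(\theta)$, and $v\in\Lambda$ with $\tau(v)=r$. Then $v$ is primitive, and Proposition 3.1 gives $\theta'$ with $G(\theta')=r^{-1}G(\theta)$. The homomorphism $\mathbb Z^2\to\mathbb T$, $k\mapsto k\cdot\theta'$, has image $G(\theta')/\mathbb Z$. This is trivial in rank 1 and infinite cyclic in rank 2. Hence $\theta'$ is $0$, or lies in the orbit of some $(0,\vartheta)$, respectively. ∎

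## 4. Proof of Theorem C

Two automorphisms with the same pair $(\bar\phi,\epsilon(\phi))$ differ by a shear. So realizability depends only on this pair. The conditions in Theorem C are preserved under conjugation by realizable maps. In ranks 1 and 2 we may therefore use the algebras in Corollary 3.2(3).

### Rank 3

We use the following results, here and in Sections 5 and 6.

**(Cl)** For minimal $\theta$, the algebra $D(L,\theta)$ is unital, simple, separable, nuclear and $\mathcal Z$-stable, satisfies the UCT, and has stable rank one. Its tracial states correspond to invariant probability measures, so it has exactly one [AA]. By the classification theorem, due to many authors (see [CGSTW]), every isomorphism of $(K_0,[1],\tau,K_1)$ between two such algebras is induced by a \*-isomorphism.

Since (3) splits, for each unit $\epsilon$ there is an automorphism of $K_0(D)$ that fixes $[1]$ and has pair $(\mathrm{id},\epsilon)$. It is realizable by (Cl). Corollary 3.2(1) now gives every trace-scaling automorphism.

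### Rank 1

Here $D=C(P)$, where $P$ is a circle bundle over $\mathbb T^2$ with Euler number $\pm c$. By [AE, Theorem 1.12], every Morita self-equivalence is composed of a line bundle and a homeomorphism. Since $\dim P=3$, rank and first Chern class identify $K^0(P)$ with $\mathbb Z\oplus H^2(P)$.

A line bundle with Chern class $l$ acts by $(k,a)\mapsto(k,a+kl)$. It therefore has $\epsilon=1$ and determinant 1 on $\Lambda$.

By the Gysin sequence, $H^1(P)$ has a basis $a_1,a_2$ pulled back from $\mathbb T^2$, and $c_1(b)=\pm a_1\cup a_2$. A homeomorphism acting by $g$ on $H^1(P)$ thus multiplies $b$ by $\det g$. By Poincaré duality, it acts on $H^2(P)/\text{torsion}\cong\mathbb Z^2$ by $\pm g^{-T}$. Its determinant on $\Lambda$ is therefore also $\det g$.

Hence $\epsilon(\phi)=\det\bar\phi$ for every realizable $\phi$. Conversely, Corollary 3.2(1) lifts each trace-scaling $\lambda$ to a realizable map, whose pair must then be $(\lambda,\det\lambda)$.

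### Rank 2

Let $A=C(\mathbb T)\rtimes_\vartheta\mathbb Z$ be the irrational rotation algebra, with trace $\operatorname{tr}$. It is generated by $U=e^{2\pi iy}$ and the implementing unitary $V$. We use the following known facts.

* The trace is injective on $K_0(A)\cong\mathbb Z^2$, and $K_1(A)=\mathbb Z[U]\oplus\mathbb Z[V]$.
* $A$ is a simple A$\mathbb T$ algebra of real rank zero. Every element of $GL_2(\mathbb Z)$ is the action on $K_1(A)$ of an automorphism [EE].
* $A$ has stable rank one. Hence projections over $A$ satisfy cancellation, and the unitary group of each nonzero corner of $M_N(A)$ has component group $K_1(A)$ [R2].
* An automorphism of $A$ acting trivially on K-theory is asymptotically inner if its Kishimoto–Kumjian invariant in $\operatorname{OrderExt}(K_1,K_0)\oplus\operatorname{Ext}(K_0,K_1)$ vanishes [KK].

Here the Ext group is zero. The OrderExt invariant of $\psi$ vanishes if, for $Z=U$ and $Z=V$, there is a piecewise smooth unitary path $z$ from $Z$ to $\psi(Z)$ with
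$$R(z):=\frac1{2\pi i}\int_0^1\operatorname{tr}(\dot zz^*)\,dt=0.$$
Indeed, such paths give a splitting of the $K_1$-extension of the mapping torus on which the rotation map vanishes.

**Lemma 4.1.** *Two automorphisms of $A$ with the same action on $K_1$ are joined by a point-norm continuous path of automorphisms.*

*Proof.* It suffices to treat $\psi$ acting trivially on $K_1$. It acts trivially on $K_0$ because it preserves the trace. For $Z=U,V$, choose a piecewise smooth unitary path $z_Z$ from $Z$ to $\psi(Z)$, and put $r_Z=R(z_Z)$. Let $\kappa$ be the gauge automorphism with $\kappa(Z)=e^{-2\pi ir_Z}Z$.

The path $e^{-2\pi itr_Z}z_Z(t)$ joins $Z$ to $\psi\kappa(Z)$ and has $R=0$. So $\psi\kappa$ is asymptotically inner, hence homotopic to an inner automorphism. Every unitary is homotopic to some $U^kV^l$, and $\operatorname{Ad}(U^kV^l)$ is a gauge automorphism. Since the gauge group $\mathbb T^2$ is connected, $\psi$ is homotopic to the identity. ∎

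Define $\rho\in\operatorname{Aut}A$ by $\rho(U)=U$ and $\rho(V)=U^cV$. Then
$$D=D(c,(0,\vartheta))\cong M_\rho.$$
To see this, let the circle act on $M_\rho$ by scaling $V$. The fixed-point algebra is $C(\mathbb T^2)$. The first spectral subspace consists of the functions $x\mapsto s(x,\cdot)V$, with $s$ a section of $L_c$.

Consider $j:K_1(A)\to K_0(D)$. Naturality for the inclusion $C(\mathbb T)\subset A$ gives $j[U]=\pm b$. Also $\tau=\operatorname{tr}\circ\operatorname{ev}_{0*}$, so $\ker\tau=\operatorname{im}j$. Thus $j[V]$ generates the kernel of $\tau$ on $\Lambda$.

*Necessity.* Let $\Phi$ be an automorphism of $D\otimes\mathcal K$, and write $\rho$ also for $\rho\otimes\mathrm{id}$. Since $A$ is simple, the primitive ideal space of $D\otimes\mathcal K$ is the circle. Hence
$$\Phi(F)(x)=\chi_x(F(h(x))).\tag{7}$$
Here $h$ is a homeomorphism of $\mathbb R$ with $h(x+1)=h(x)+\delta$, where $\delta=\pm1$, and $(\chi_x)$ is a point-norm continuous family of automorphisms of $A\otimes\mathcal K$. The periodicity condition reads
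$$\chi_{x+1}=\rho^{-1}\chi_x\rho^{\delta}.\tag{8}$$
The map $g=K_1(\chi_x)$ is independent of $x$, and (8) gives $\rho_*g=g\rho_*^\delta$. Since $c\ne0$, the fixed subgroup of $\rho_*$ is $\mathbb Z[U]$. Therefore $g[U]=\pm[U]$.

The map $\Phi$ sends the ideal over $(0,1)$ onto the ideal over $h^{-1}((0,1))$. The translation flow moves the latter back to the former. Thus
$$\Phi_*j=\delta\,jg,\tag{9}$$
and so $\Phi_*b=\pm b$.

*Sufficiency.* By Corollary 3.2(1), it is enough to realize the pair $(\mathrm{id},-1)$. Choose $\chi_0\in\operatorname{Aut}A$ with $[U]\mapsto[U]$ and $[V]\mapsto-[V]$. Then $\chi_1=\rho^{-1}\chi_0\rho^{-1}$ has the same action on $K_1$. Join $\chi_0$ to $\chi_1$ by Lemma 4.1, and extend the path to $\mathbb R$ by (8) with $\delta=-1$. With $h(x)=-x$, formula (7) defines an automorphism $\Phi$ of $D$.

By (9), $\Phi_*b=-b$ and $\Phi_*j[V]=j[V]$. On $\Lambda$, the map $\Phi_*$ preserves $\tau$ and fixes $\ker\tau$ pointwise, so it has determinant 1. It also fixes $[1]$. By Proposition 2.3 it agrees on $\Lambda$ with some $\Phi_{g'*}$, and necessarily $\det g'=1$. Hence $\Phi_{g'}^{-1}\Phi$ realizes $(\mathrm{id},-1)$. This proves Theorem C. ∎

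## 5. Proof of Theorem B

**Lemma 5.1.** *Full projections in $D(c,\theta)\otimes\mathcal K$ with the same $K_0$-class are Murray–von Neumann equivalent.*

*Proof.* The assertion is Morita invariant. In rank 3 it follows from stable rank one. In rank 1 it holds because complex vector bundles over a three-dimensional complex are determined by rank and first Chern class.

In rank 2, take $D=M_\rho$, and let $p,q\in M_N(D)$ be full projections with $[p]=[q]$. By cancellation in $A$, we have $p(0)\sim q(0)$. Projections over an interval are unitarily equivalent to constant ones. So there is a continuous $z:[0,1]\to M_N(A)$ with $z^*z=p$ and $zz^*=q$. Put
$$\Delta(z)=z(1)^*\rho^{-1}(z(0)).$$
This is a unitary in $p(1)M_N(A)p(1)$, and $z$ defines an element of $M_N(D)$ exactly when $\Delta(z)=p(1)$. If $y(x)$ is a continuous path of unitaries in $p(x)M_N(A)p(x)$, then $\Delta(zy)=y(1)^*\Delta(z)\rho^{-1}(y(0))$. Hence, in $K_1(A)$,
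$$[\Delta(zy)]=[\Delta(z)]+(\rho_*^{-1}-1)[y(0)].\tag{10}$$

For some $k$, the projections $p\oplus1_k$ and $q\oplus1_k$ are equivalent over $D$, say through $z'$. Then $z\oplus1_k=z'y'$ for a path $y'$ of unitaries in the enlarged corners. By (10), $[\Delta(z)]\in(\rho_*^{-1}-1)K_1(A)$.

Every class in $K_1(A)$ occurs as $[y(0)]$ in (10), so we may arrange $[\Delta(z)]=0$. Then $\Delta(z)$ is homotopic to the unit of its corner. We can therefore choose $y$ with $y(0)=p(0)$ and $y(1)=\Delta(z)$. Now $\Delta(zy)=p(1)$, so $zy$ implements $p\sim q$. ∎

**Normal form.** A unital algebra Morita equivalent to $D=D(c,\theta)$ has the form $q(D\otimes\mathcal K)q$, with $q$ a full projection. In $\Lambda$, write $[q]=nv$ with $n\ge1$ and $v$ primitive. Then $\tau(v)>0$. Proposition 3.1 carries $q$ to a full projection over some $D(c,\theta')$, with class $n[1]+tb$ for some $t$. This is the class of $p_{n,t}$. By Lemma 5.1, the algebra is isomorphic to $B(c,\theta',n,t)$.

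Lemma 5.1 also shows that $B(c,\theta,n,t)\cong B(c',\theta',n',t')$ if and only if there is a realizable $\phi$ with
$$\phi(n[1]+tb)=n'[1]+t'b.\tag{11}$$

**Necessity.** As in the proof of Theorem A, (11) forces $c=c'$, $n=n'$, $\bar\phi[1]=[1]$ and $\theta'=g\theta$. Composing with $\Phi_g^{-1}$, we may assume $\theta'=\theta$. This changes $t'$ at most by a sign, which does not affect the stated conditions. Write $\phi[1]=[1]+sb$. Then (11) says
$$t'\equiv\epsilon t+ns\pmod c,\tag{12}$$
where $\epsilon=\epsilon(\phi)$ is a unit. By Theorem C, $\epsilon=\pm1$ in ranks 1 and 2. Reducing modulo $m$ gives the stated conditions.

**Sufficiency.** Again we may assume $\theta'=\theta$. The conditions give a solution $(\epsilon,s)$ of (12), with $\epsilon=\pm1$ in ranks 1 and 2, and $\epsilon\in(\mathbb Z/c)^\times$ in rank 3. For the last case, recall that residues having the same gcd with $m$ differ by a unit factor, and that units modulo $m$ lift to units modulo $c$.

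There is a realizable $\phi$ with $\bar\phi[1]=[1]$ and $\epsilon(\phi)=\epsilon$. In ranks 2 and 3 this follows from Theorem C. In rank 1, $\theta$ lies in the orbit of some $(0,1/q)$, so its stabilizer contains a matrix $g$ of determinant $-1$. We then use $\Phi_g$ or the identity.

After composing with a shear, $\phi[1]=[1]+sb$. Now (12) gives (11). ∎

**Example.** Let $\theta=(0,\vartheta)$ with $\vartheta$ irrational. The normal form argument shows that the positive cone of $K_0(D(5,\theta))$ is $\{0\}\cup\{\tau>0\}$. So the automorphism of $K_0$ that doubles $b$ and fixes a free complement containing $[1]$ preserves the order and all traces. Hence $B(5,\theta,5,1)$ and $B(5,\theta,5,2)$ are Morita equivalent and have isomorphic Elliott invariants. By Theorem B they are not isomorphic. For $\theta$ of rank 3, the corresponding two algebras are isomorphic.

## 6. Proof of Theorem D

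The outer terms of (1) do not depend on $\theta$, and the right-hand term is free. Hence
$$K_i(D(L,\theta))\cong K_i(D(L,0))\cong K^i(P_L).$$
Together with Lemma 2.1, this proves necessity.

For sufficiency, put $G=G(L,\theta)$. By minimality, the finitely generated group $G/\mathbb Z$ is torsion-free, so $1$ belongs to a basis of $G$. The surjection $\tau:K_0\to G$ therefore has a splitting with $1\mapsto[1]$. This gives
$$(K_0,[1],\tau)\cong(G\oplus N,\ (1,0),\ \mathrm{pr}_G),\qquad N=\ker\tau.$$
Finitely generated abelian groups satisfy cancellation, so $K^0(P_L)$ and $G$ determine $N$ up to isomorphism. The hypotheses thus give an isomorphism of the invariants $(K_0,[1],\tau,K_1)$, and (Cl) gives an isomorphism of the algebras.

Finally, suppose $k\ne0$ and $k\cup c_1(L)=0$. In the exterior algebra $H^*(\mathbb T^d;\mathbb Q)$ this forces $c_1(L)=k\cup l$ for some $l$, so $c_1(L)^2=0$. Hence $c_1(L)^2\neq0$ implies $G(L,\theta)=\mathbb Z$ for every $\theta$, and all minimal parameters give isomorphic algebras. Their trace is faithful and integer-valued on projections, so their only projections are $0$ and $1$. ∎
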